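\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem*{mainone}{Theorem~\ref{thm:main1}}
\newtheorem*{maintwo}{Theorem~\ref{thm:main2}}
\newtheorem*{mainthree}{Theorem~\ref{thm:main3}}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gb}{\mathfrak G^{(\beta)}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\idle}{idle}
\DeclareMathOperator{\arcsinh}{arcsinh}
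\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Entropy of Grothendieck polynomials via periodic pipe dreams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute in closed form the free energy of pipe dreams, weighted as in the $\beta$-Grothendieck polynomial. In particular, an $m\times n$ rectangle contains $(1.5327\ldots+o(1))^{mn}$ reduced pipe dreams, where the logarithm of the base is an integral of Bessel functions. For $1\ll k\ll n$, we deduce the growth rate of the largest coefficient that a given monomial in $k$ variables has in a Schubert or Grothendieck polynomial of $S_n$. We also reduce the upper bound in Stanley's problem on principal specializations from $0.378$ to $0.3081$; layered permutations give the lower bound $0.2932$.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomial $\mathfrak G_w$ of a permutation $w\in S_n$, due to Lascoux and Sch\"utzenberger \cite{LS82}, represents the structure sheaf of a Schubert variety. Its coefficients count \emph{pipe dreams}, which are finite sets $D$ of cells in a grid. Each pipe dream has a permutation $\delta(D)$ and an excess $\ex(D)\geq0$, and is \emph{reduced} if $\ex(D)=0$ (see Section~\ref{sec:background}). The polynomial
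\[
\Gb_w=\sum_{\delta(D)=w}\beta^{\ex(D)}x^{\wt(D)}
\]
is $\mathfrak G_w$ at $\beta=-1$ and the Schubert polynomial $\mathfrak S_w$ at $\beta=0$.

Much is now known about which coefficients are nonzero. Hafner, M\'esz\'aros, Setiabrata and St.~Dizier \cite{HMSS23} proved that the homogenized support is M-convex when $w$ is vexillary. Nguyen-Dang and Wang \cite{NDW26} proved this for all $w$, together with the Lorentzian property, and Cid-Ruiz \cite{CR26} treated the supports of double Grothendieck polynomials. These results do not say how large the coefficients are.

The support has at most $n!$ points, so on the scale $e^{n^2}$ the largest coefficient equals the sum of the coefficients. Stanley \cite{Sta17} asked for the asymptotics of $n^{-2}\log_2\max_w\mathfrak S_w(1,\dots,1)$. Layered permutations give the lower bound $0.2932$ \cite{MPP19}, and alternating sign matrices give the upper bound $0.378$ \cite[Section 6]{MPPY25}. At $\beta=1$ the cells of a random pipe dream are independent, and this case was analyzed in \cite{MPPY25}. For $\beta<1$ the weight is not local. Anderson, Panova and Petrov \cite[Section 1.3]{APP26} point out that it becomes local only in a vertex model with $n$ colors, for which no asymptotic analysis was available. In this paper we compute the free energy of that model.

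For $0\leq\beta\leq1$, let $X_\beta$ be the symmetric real random variable with
\[
\EE\, e^{itX_\beta}=\frac1{\Phi_\beta(t)},\qquad
\Phi_\beta(t)=\sum_{m\geq0}\frac1{m!^2}\prod_{j=0}^{m-1}(t^2+j^2\beta^2).
\]
Its existence is part of the proof. Note that $\Phi_0(t)$ is the modified Bessel function $I_0(2t)$. For $y>0$, put
\[
f_\beta(y)=\frac{\log(1+\beta y)}2+\EE\arcsinh\left(\frac1\beta\sinh\frac{\log(1+\beta y)-\beta X_\beta}2\right),
\]
which is read as $f_0(y)=\EE\arcsinh\frac{y-X_0}2$ when $\beta=0$.

\begin{thm}\label{thm:main1}
For $0\leq\beta\leq1$ and $y>0$,
\[
\lim_{m,n\to\infty}\frac1{mn}\log\sum_{D\subseteq[m]\times[n]}\beta^{\ex(D)}y^{|D|}=f_\beta(y).
\]
In particular, $[m]\times[n]$ contains $e^{(\kappa+o(1))mn}$ reduced pipe dreams, where
\[
\kappa=\frac2\pi\int_0^\infty\frac{K_0(2t)}{I_0(2t)}\,\frac{\sin t}t\,dt=0.42709\ldots.
\]
\end{thm}

We give two consequences. The first concerns individual coefficients. Define a concave function on $[0,1]$ by $g_\beta(a)=\inf_{y>0}(f_\beta(y)-a\log y)$.

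\begin{thm}\label{thm:main2}
Fix $0\leq\beta\leq1$, and let $k\to\infty$ with $k/n\to0$. Uniformly over integers $0\leq\alpha_1,\dots,\alpha_k<n-k$,
\[
\log\max_{w\in S_n}\,[x_1^{\alpha_1}\cdots x_k^{\alpha_k}]\,\Gb_w=n\sum_{i=1}^kg_\beta(\alpha_i/n)+o(kn).
\]
\end{thm}

The second removes more than four fifths of the gap between the two bounds quoted above.

\begin{thm}\label{thm:main3}
For $0\leq\beta\leq1$, we have $\max_{w\in S_n}\Gb_w(1,\dots,1)\leq e^{(f_\beta(1)/2+o(1))n^2}$. In particular,
\[
\limsup_{n\to\infty}\frac1{n^2}\log_2\max_{w\in S_n}\mathfrak S_w(1,\dots,1)\leq\frac{\kappa}{2\log2}<0.3081.
\]
\end{thm}

We do not determine Stanley's constant itself, and we expect it to be slightly smaller than this bound (Conjecture~\ref{conj:1}).

Our method is to wrap pipe dreams around a cylinder of circumference $N$. For fixed $N$, the resulting objects are familiar from affine Schubert calculus. The transfer matrix comes from the commutative subalgebra of the affine $0$-Hecke algebra studied by Lam, Schilling and Shimozono \cite{LSS10}, following Peterson. At $\beta=1$ it is a multispecies exclusion process, as in Lam \cite{Lam15}. Our determinants are the rectangle classes of Takigiku \cite{Tak19}, which Ikeda, Iwao and Maeno \cite{IIM20} relate to the relativistic Toda lattice. At $\beta=0$, their positivity and their link to Perron--Frobenius theory are due to Rietsch \cite{Rie03}; see also Lecouvey and Tarrago \cite{LT21}. We prove directly the algebraic facts that we need. The new ingredient is the passage to $N=\infty$. It rests on a log-concavity statement, which we obtain from a planar maximum principle.

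\textbf{Outline of the paper.} Section~\ref{sec:background} contains background. In Section~\ref{sec:periodic}, we show that rectangles and cylinders have the same free energy (Proposition~\ref{prop:cylinder}). In Section~\ref{sec:relations}, we find $N-1$ polynomial relations satisfied by the transfer matrix (Proposition~\ref{prop:relations}). In Section~\ref{sec:recurrence}, we turn them into a three-term recurrence with monotone coefficients (Proposition~\ref{prop:recurrence}). In Section~\ref{sec:entropy}, we solve the recurrence asymptotically and prove Theorem~\ref{thm:main1}. In Section~\ref{sec:coefficients}, we deduce Theorems~\ref{thm:main2} and~\ref{thm:main3}.

\section{Background}\label{sec:background}

\subsection*{Conventions}
We write $[n]=\{1,\dots,n\}$ and use matrix coordinates for cells. Unless stated otherwise, $0\leq\beta\leq1$, and $0^0=1$. An \textbf{inversion} of a word $a_1a_2\cdots$ is a pair $p<p'$ with $a_p>a_{p'}$.

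\subsection*{Pipe dreams}
A \textbf{pipe dream} is a finite set $D\subset\ZZ_{>0}^2$, whose elements are called \textbf{crosses}. The vector $\wt(D)$ counts the crosses in each row. Label the cell $(i,j)$ by the adjacent transposition $s_{i+j-1}$, and read the crosses from right to left in each row, starting with the top row. Let $\delta(D)$ be the Demazure product of this word, and let $\ell(D)$ be the length of $\delta(D)$. Equivalently, $\ell(D)$ is the largest length of a reduced subword \cite{KM04}. The \textbf{excess} $\ex(D)=|D|-\ell(D)$ is invariant under translation. We have $\delta(D)\in S_n$ exactly when $D$ lies in the staircase $i+j\leq n$. The formula for $\Gb_w$ in the introduction is due to Fomin and Kirillov \cite{FK94}.

\subsection*{Colorings}
Let $D$ lie in a rectangle. A \textbf{coloring} assigns an integer to every edge of every cell, subject to the following rule. Suppose that a cell has color $a$ on its left edge and $b$ on its bottom edge.
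\begin{itemize}
\item If it is not a cross, its top edge has color $a$ and its right edge has color $b$.
\item If it is a cross, its top edge has color $\max(a,b)$ and its right edge has color $\min(a,b)$.
\end{itemize}
A cross is \textbf{active} if $a<b$ and \textbf{idle} otherwise. Thus colors travel along strands, which cross exactly at the active crosses. Deleting idle crosses does not change the coloring.

The \textbf{input} is the word read down the left side of the rectangle and then along the bottom. It determines the coloring. The \textbf{output} is read along the top and then down the right side.

\begin{lem}\label{lem:colorings}
Let $D$ be a pipe dream in a rectangle.
\begin{enumerate}
\item In any coloring, the number of active crosses is the number of inversions of the output minus that of the input.
\item At least $\ex(D)$ crosses are idle, with equality if the input is strictly increasing.
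\item If the rectangle is cut into rectangles $B$, then $\ex(D)\geq\sum_B\ex(D\cap B)$.
\end{enumerate}
\end{lem}
\begin{proof}
Move a lattice path from the input to the output, one cell at a time. A cross at $(i,j)$ sorts the letters in positions $i+j-1$ and $i+j$ into decreasing order, which gives (1). Two strands that have crossed cannot cross again, so the active crosses form a reduced subword. For strictly increasing input, the procedure computes the Demazure product of the reversed word of $D$. This gives (2). For (3), take a strictly increasing input and apply (2) in each $B$.
\end{proof}

Put $Z_{m,n}(y)=\sum_{D\subseteq[m]\times[n]}\beta^{\ex(D)}y^{|D|}$. It increases with $m$ and $n$, and it is submultiplicative in each by Lemma~\ref{lem:colorings}(3). Hence the limit
\[
f^*_\beta(y)=\lim_{m,n\to\infty}\frac{\log Z_{m,n}(y)}{mn}=\inf_{m,n}\frac{\log Z_{m,n}(y)}{mn}
\]
exists.

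\subsection*{Two operator identities}
Suppose that $\beta>0$ and that operators $u_i$ satisfy $u_i^2=\beta u_i$ and the braid relations. Put $R_i(\zeta)=1+\frac{\zeta-1}\beta u_i$. Then \cite{FK94}
\begin{equation}\label{eq:YB}
\begin{gathered}
R_i(\zeta)R_i(\zeta')=R_i(\zeta\zeta'),\\
R_i(\zeta)R_{i+1}(\zeta\zeta')R_i(\zeta')=R_{i+1}(\zeta')R_i(\zeta\zeta')R_{i+1}(\zeta).
\end{gathered}
\end{equation}
In the skew group algebra $\RR(\zeta_1,\dots,\zeta_N)\rtimes S_N$, put $\pi_i=(\zeta_i-\zeta_{i+1})^{-1}(\zeta_i-\zeta_{i+1}s_i)$. The product of these elements along a reduced word of the longest permutation is \cite[Chapter II]{Mac91}
\begin{equation}\label{eq:weyl}
\pi_{w_0}=\sum_{w\in S_N}w\circ\prod_{i<j}\frac{\zeta_i}{\zeta_i-\zeta_j}.
\end{equation}

\section{Periodic pipe dreams and free energy}\label{sec:periodic}
We define the transfer matrix of a cylinder and show that its spectral radius computes $f^*_\beta$ (Proposition~\ref{prop:cylinder}).

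\begin{defn}
Fix $N\geq3$. Let $V$ be the real vector space whose basis consists of the arrangements $\sigma=(\sigma_1,\dots,\sigma_N)$ of the colors $1,\dots,N$. Take a row of $N$ cells with its two ends identified. Put $\sigma$ on the bottom edges, and put crosses in a proper subset $A\subsetneq[N]$. There is a unique coloring, found by moving right from a cell outside $A$. Let $A\sigma$ be the arrangement on its top edges, and let $\idle(A,\sigma)$ count its idle crosses. The \textbf{transfer matrix} is
\[
T(y)=\sum_{j=0}^{N-1}T_jy^j,\qquad T_j\sigma=\sum_{|A|=j}\beta^{\idle(A,\sigma)}A\sigma.
\]
For $y>0$, let $H_N(y)$ be its spectral radius.
\end{defn}

Cutting the cylinder open and using Lemma~\ref{lem:colorings}(2), we see that every column sum of $T_{\alpha_1}\cdots T_{\alpha_k}$ is at most
\begin{equation}\label{eq:columns}
\sum_{D\subseteq[k]\times[N],\ \wt(D)=\alpha}\beta^{\ex(D)}.
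\end{equation}

For a word in the letters $1,\dots,K$, let the \textbf{height} $\phi_c(p)$ count the letters $\leq c$ among the first $p$.

\begin{lem}\label{lem:inversions}
If two such words have length $R$ and their heights differ by at most $d$, then their numbers of inversions differ by at most $5KRd$.
\end{lem}
\begin{proof}
With $\chi_c=\phi_c-\phi_{c-1}$, the number of inversions is
\[
\sum_c\sum_p(p-\phi_c(p))(\chi_c(p)-\chi_c(p-1)).
\]
Changing the first factor costs at most $Rd$. After summation by parts, changing the second costs at most $4Rd$ for each $c$.
\end{proof}

The next proof finds a scale at which the heights are nearly affine and then repeats a block of that size. Basu, Ganguly and Sly \cite{BGS21} use this idea in first passage percolation.

\begin{prop}\label{prop:cylinder}
For $0<\beta\leq1$ and $y>0$, we have $f^*_\beta(y)=\limsup_NN^{-1}\log H_N(y)$.
\end{prop}
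\begin{proof}
By \eqref{eq:columns}, $H_N(y)^N\leq Z_{N,N}(y)$, so the upper limit is at most $f^*=f^*_\beta(y)$. For the converse, fix a large integer $K$ and put $\epsilon=K^{-2}$. Implied constants depend only on $\beta$ and $y$.

Given a coloring of a rectangle with colors in $[K]$, define heights $\phi_c$ on the vertices of the grid. They vanish at the northwest corner. Along an edge traversed downward or rightward, $\phi_c$ increases by $1$ if the color is at most $c$, and is constant otherwise. In terms of the four corners of a cell, the coloring rule reads
\[
\phi_c(\mathrm{NE})=\begin{cases}\max(\phi_c(\mathrm{NW}),\phi_c(\mathrm{SE})-1)&\text{at a cross,}\\ \phi_c(\mathrm{SW})&\text{otherwise.}\end{cases}
\]
This rule commutes with adding constants and does not increase distances in the supremum norm. Call a colored $N\times N$ block \emph{flat} if, on its boundary, every $\phi_c$ is within $\epsilon N$ of an affine function. Give a colored pipe dream the weight $y^{|D|}\beta^{\#\text{idle crosses}}$.

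\emph{Step 1: flat blocks have nearly full entropy.} There is $q_0$ with the following property. Given $K$ functions on $[0,1]^2$ that are $1$-Lipschitz in each variable, there is $q\leq q_0$ such that, on all but $\epsilon q^2$ of the $q^2$ grid squares of side $1/q$, each function is at distance less than $\epsilon/q$ from an affine function. Indeed, for a given tuple every large $q$ works, by Rademacher's theorem. For a given $q$ the condition is open, and the tuples modulo constants form a compact set.

Let $n$ be a large multiple of $q_0!$. Color each $D\subseteq[n]^2$ using the input whose $p$-th letter is $\lceil Kp/2n\rceil$. The coloring rule commutes with weakly increasing maps of colors. So Lemma~\ref{lem:colorings} shows that $\ex(D)+O(n^2/K)$ crosses are idle. Let $W_N\geq1$ be the total weight of all flat colored $N\times N$ blocks. Cutting each $D$ at the scale provided by its rescaled heights gives
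\[
e^{f^*n^2}\leq Z_{n,n}(y)\leq e^{O(n^2/K)}\sum_{q\leq q_0}2^{q^2}\,W_{n/q}^{q^2}\left(K^{2n/q}(1+y)^{n^2/q^2}\right)^{\epsilon q^2}.
\]
Hence $\log W_N\geq N^2(f^*-O(1/K))$ for arbitrarily large $N$.

There are at most $K^{4N}$ boundary colorings. So for such $N$ there is a family $\mathcal F$ of pipe dreams in $[N]^2$ with a common flat boundary coloring, and therefore a common number $a$ of active crosses, such that
\begin{equation}\label{eq:family}
\sum_{D\in\mathcal F}(\beta y)^{|D|}\beta^{-a}\geq e^{N^2(f^*-O(1/K))}.
\end{equation}
Choose linear functions $\Lambda_c$ within $2\epsilon N$ of the boundary heights. Let $D^\circ$ be $D$ with its last column emptied. For the same input, this changes the heights by at most $1$.

\emph{Step 2: every $L\times L$ array $\mathbf D$ of blocks $D^\circ$, with $D\in\mathcal F$, satisfies}
\begin{equation}\label{eq:array}
\ell(\mathbf D)\geq L^2(a-O(N^2/K)).
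\end{equation}
Color the left and bottom sides of the array by repeating those of a block $L$ times. There the heights are within $O(L\epsilon N)$ of the $\Lambda_c$. Now compare the heights in one block of the array with those produced in it by the common input of $\mathcal F$. This shows that the distance to $\Lambda_c$ on the output of the block exceeds that on its input by at most $4\epsilon N+1$. So the distance is $O(L\epsilon N)$ on the output of the array as well.

Consequently, the input and output of the array have heights within $O(L\epsilon N)$ of those of the input and output of $\mathcal F$ with every letter repeated $L$ times. Repeating letters multiplies the number of inversions by $L^2$. By Lemmas~\ref{lem:inversions} and~\ref{lem:colorings}(1), the array has $L^2a+O(K\epsilon L^2N^2)$ active crosses. Lemma~\ref{lem:colorings}(2) gives \eqref{eq:array}.

\emph{Step 3: passing to the cylinder.} Stack any $M$ blocks $D^\circ$ to form $C\subseteq[MN]\times[N]$. Repeat $C$ periodically in an infinite horizontal strip, and give the bottom edge of column $i$ the color $i$. No row of $C$ is full, so this determines a coloring, in which each color depends only on nearby columns. Let $b$ be the number of active crosses per period.

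By this locality, $L$ consecutive periods form a pipe dream whose value of $\ell$ is $Lb$, up to an error bounded independently of $L$. If $M$ divides $L$, then $L/M$ copies of that pipe dream form an array as in Step 2. Lemma~\ref{lem:colorings}(3) and \eqref{eq:array}, with $L\to\infty$, give
\[
b\geq M(a-O(N^2/K)).
\]

Suppose that strand $i$ leaves the strip in column $i+d_i$. The sequence $d_i$ is $N$-periodic. Choose an arrangement $\sigma$, extended periodically, with $\sigma_i<\sigma_j$ whenever $d_i>d_j$. If strands $i<j$ meet at a cross, then they leave it in inverted order and never cross afterwards. So $d_i>d_j$ and $\sigma_i<\sigma_j$. Recoloring strand $i$ by $\sigma_i$ therefore gives a coloring of $C$ on the cylinder with the same $b$ active crosses.

Thus $C$ contributes at least $(\beta y)^{|C|}\beta^{-b}$ to the sum of the entries of $T(y)^{MN}$. The map $D\mapsto D^\circ$ is at most $2^N$-to-one and removes at most $N$ crosses. By \eqref{eq:family}, the sum of the entries is at least $e^{MN^2(f^*-O(1/K))}$. Letting $M\to\infty$ gives $N^{-1}\log H_N(y)\geq f^*-O(1/K)$.
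\end{proof}

\section{Relations among transfer matrices}\label{sec:relations}
We show that the $T_j$ commute and satisfy $N-1$ determinantal relations (Proposition~\ref{prop:relations}). From now on, write $\eta=1+\beta y$.

Let $\mathsf c\,\sigma=(\sigma_N,\sigma_1,\dots,\sigma_{N-1})$. For $i\in\ZZ/N$, let $u_i$ exchange $\sigma_i$ and $\sigma_{i+1}$ if $\sigma_i<\sigma_{i+1}$, and let it multiply $\sigma$ by $\beta$ otherwise. These operators satisfy $u_i^2=\beta u_i$, the affine braid relations, and $\mathsf cu_i\mathsf c^{-1}=u_{i+1}$. We have $T_0=\mathsf c$ and $T_1=\mathsf c\sum_iu_i$.

\begin{lem}\label{lem:irreducible}
Any arrangement can be reached from any other by rotations and by exchanges of adjacent increasing pairs.
\end{lem}
\begin{proof}
Every arrangement can be reached from $(1,\dots,N)$. Conversely, suppose that $1,\dots,j$ occur consecutively in cyclic order. Move this block to the right, past larger colors, until it immediately precedes $j+1$. Repeating this step leads to a rotation of $(1,\dots,N)$.
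\end{proof}

\begin{prop}\label{prop:relations}
The matrices $T_0,\dots,T_{N-1}$ commute, and for $1\leq a\leq N-1$,
\[
\det\left([y^{N-a-i+j}]\,\eta^{-a}T(y)\right)_{i,j=1}^a=1.
\]
\end{prop}
\begin{proof}
By continuity we may assume $\beta>0$. Let $\FF=\RR(z_1,\dots,z_N)$ and $\zeta_j=1+\beta z_j$, with indices modulo $N$. Define $T(y;z)$ on $\FF\otimes V$ by giving a cross in column $j$ the weight $(y-z_j)/\zeta_j$ in place of $y$. Put $\mathsf t_j=T(z_j;z)$. In $\mathsf t_1$ the first cell is never a cross, so
\[
\mathsf t_1=\mathsf c\,R_{N-1}(\zeta_1/\zeta_N)\cdots R_1(\zeta_1/\zeta_2).
\]

Let $\varsigma_i$ exchange $z_i$ and $z_{i+1}$, and put
\[
\mathsf s_i=\varsigma_iR_i(\zeta_i/\zeta_{i+1}),\qquad\mathsf r=\mathsf c\,\varsigma_1\cdots\varsigma_{N-1}.
\]
By \eqref{eq:YB}, the $\mathsf s_i$ are involutions satisfying the braid relations. Also $\mathsf r\mathsf s_i\mathsf r^{-1}=\mathsf s_{i+1}$. So we have a semilinear action of the extended affine symmetric group, in which $\mathsf r$ represents $i\mapsto i+1$. Moving each $\varsigma_i$ to the left shows that $\mathsf t_1=\mathsf r\mathsf s_{N-1}\cdots\mathsf s_1$, and rotating the cylinder shows that $\mathsf t_{j+1}=\mathsf r\mathsf t_j\mathsf r^{-1}$. Hence $\mathsf t_j$ represents the translation that adds $N$ to the integers congruent to $j$.

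In particular the $\mathsf t_j$ commute. Since $T(y;z)$ has degree less than $N$ in $y$, its coefficients are $\FF$-linear combinations of the $\mathsf t_j$. So they commute, and they still do at $z=0$.

We claim that the $\FF$-linear operator
\[
E_a=\sum_{I\subseteq[N],\ |I|=a}\ \prod_{i\in I,\ j\notin I}\frac{\zeta_j}{z_i-z_j}\ \prod_{i\in I}\mathsf t_i
\]
is the identity. It commutes with $\mathsf s_1,\dots,\mathsf s_{N-1}$ and $\mathsf r$, because conjugation by these permutes the $z_j$ and the $\mathsf t_j$ in the same way. So if $E_a$ fixes an arrangement $\sigma$, then it fixes $\mathsf c\sigma$ and every $u_i\sigma$. By Lemma~\ref{lem:irreducible}, it suffices to show that it fixes $v=(N,\dots,1)$.

Put $\mu=\prod_{j=1}^N\zeta_j^j$. For $1\leq i<N$ and any arrangement $\sigma$,
\[
\mathsf s_i(\mu\sigma)=\mu\,\frac{\zeta_i}{\zeta_{i+1}}R_i(\zeta_{i+1}/\zeta_i)\sigma,\qquad\text{hence}\qquad\pi_i(\mu\sigma)=\beta^{-1}\mu\,u_i\sigma.
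\]
In particular $\mathsf s_i$ fixes $\mu\sigma$ when $\sigma_i>\sigma_{i+1}$. Let $v'=\mathsf c^av=(a,\dots,1,N,\dots,a+1)$. Then $S_N$ fixes $\mu v$, and $S_a\times S_{N-a}$ fixes $\mu v'$. Since $\mathsf t_1\cdots\mathsf t_a\in\mathsf r^aS_N$,
\[
\mathsf t_1\cdots\mathsf t_a(\mu v)=\mathsf r^a(\mu v)=\prod_{i\leq a<j}\frac{\zeta_i}{\zeta_j}\cdot\mu v'.
\]
Sorting $v'$ into $v$ takes $a(N-a)$ exchanges. Therefore \eqref{eq:weyl} gives
\begin{align*}
\mu v=\beta^{a(N-a)}\pi_{w_0}(\mu v')
&=\sum_{w\in S_N/(S_a\times S_{N-a})}w\Big(\prod_{i\leq a<j}\frac{\zeta_i}{z_i-z_j}\cdot\mu v'\Big)\\
&=\sum_{w\in S_N/(S_a\times S_{N-a})}w\Big(\prod_{i\leq a<j}\frac{\zeta_j}{z_i-z_j}\cdot\mathsf t_1\cdots\mathsf t_a(\mu v)\Big)=E_a(\mu v).
\end{align*}
This proves the claim.

Finally, let $m_p=\sum_jz_j^p\zeta_j^{-a}\mathsf t_j/\prod_{i\neq j}(z_j-z_i)$. By the Cauchy--Binet formula,
\[
\det(m_{p+q})_{p,q=0}^{a-1}=(-1)^{\binom a2}(\zeta_1\cdots\zeta_N)^{-a}E_a.
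\]
Each $m_p$ is a divided difference of $y^p\eta^{-a}T(y;z)$, and it tends to $[y^{N-1-p}]\eta^{-a}T(y)$ as $z\to0$. Reversing the order of the columns finishes the proof.
\end{proof}

\begin{cor}\label{cor:perron}
The $T_j$ have a common positive eigenvector. Their eigenvalues $h_j$ on it are continuous in $\beta\in[0,1]$, with $h_0=1$ and $0\leq h_j\leq\binom Nj$. Moreover, $H_N(y)=\sum_{j<N}h_jy^j$.
\end{cor}
\begin{proof}
The nonnegative matrix $T(1)$ is irreducible by Lemma~\ref{lem:irreducible}. Its Perron eigenspace is a line, which varies continuously and is preserved by every $T_j$. The column sums of $T_j$ are at most $\binom Nj$.
\end{proof}

\section{Log-concavity and a three-term recurrence}\label{sec:recurrence}
We convert Proposition~\ref{prop:relations} into a recurrence that computes $H=H_N$ (Proposition~\ref{prop:recurrence}). Assume $0<\beta\leq1$.

\begin{defn}
For $a,b\geq0$, write $\eta^{-a}H=\sum_kF_ky^k$, and define
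\[
\tau_{a,b}=\det(F_{b-i+j})_{i,j=1}^a.
\]
Let $Q_{a,b}$ be the determinant of size $a+1$ whose rows are $(F_{b-i+j})_{j=1}^{a+1}$ for $1\leq i\leq a$, followed by $(y^a,\dots,y,1)$. Let $P_{a,b}$ be the part of $Q_{a,b}\eta^{-a}H$ of degree at most $b$.
\end{defn}

Let $\Delta_N=\{(a,b)\in\ZZ_{\geq0}^2\colon a+b\leq N\}$. We regard it as a piece of the triangular lattice, with steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. By Proposition~\ref{prop:relations}, $\tau_{a,b}=1$ on the whole boundary of $\Delta_N$.

The coefficient of $y^k$ in $Q_{a,b}\eta^{-a}H$ is obtained by replacing the last row with $(F_{k-a},\dots,F_k)$. It vanishes for $b<k\leq a+b$, so $Q_{a,b}\eta^{-a}H\equiv P_{a,b}\pmod{y^{a+b+1}}$. Furthermore,
\begin{equation}\label{eq:values}
P_{a,b}(0)=\tau_{a,b},\qquad(-1)^a[y^a]Q_{a,b}=\tau_{a,b+1},\qquad(-\beta)^bP_{a,b}(-1/\beta)=\tau_{a+1,b}.
\end{equation}
The first two formulas are cofactor expansions. The left side of the third is $[y^b]Q_{a,b}\eta^{-a-1}H$. Writing $\eta^{-a-1}H=\sum F'_ky^k$, this is the determinant with last row $(F'_{b-a},\dots,F'_b)$. Since $F_k=F'_k+\beta F'_{k-1}$, row operations turn it into $\tau_{a+1,b}$.

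Consider the vector space
\[
U_{a,b}=\{(Q,P)\colon\deg Q\leq a,\ \deg P\leq b,\ Q\eta^{-a}H\equiv P\ (\mathrm{mod}\ y^{a+b})\}.
\]
If $a,b\geq1$ and $\tau_{a,b}\neq0$, then $\dim U_{a,b}=2$. Indeed, $Q$ determines $P$, and the $a+1$ coefficients of $Q$ are subject to $a-1$ independent conditions.

\begin{lem}\label{lem:cubic}
For $a,b\geq1$,
\begin{equation}\label{eq:cubic}
\begin{aligned}
\tau_{a,b}^3={}&\tau_{a,b}\left(\tau_{a,b+1}\tau_{a,b-1}+\tau_{a+1,b}\tau_{a-1,b}+\beta^2\tau_{a+1,b-1}\tau_{a-1,b+1}\right)\\
&+\beta\left(\tau_{a,b+1}\tau_{a-1,b}\tau_{a+1,b-1}+\tau_{a+1,b}\tau_{a,b-1}\tau_{a-1,b+1}\right).
\end{aligned}
\end{equation}
\end{lem}
\begin{proof}
This is a polynomial identity in the coefficients of an arbitrary series $H$ with constant term $1$, so we may assume $\tau_{a,b}\neq0$. The plane $U_{a,b}$ contains
\[
(Q_{a,b},P_{a,b}),\qquad(Q_{a,b-1},P_{a,b-1}),\qquad(\eta Q_{a-1,b},P_{a-1,b}).
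\]
Apply the functionals $P(0)$, $(-1)^a[y^a]Q$ and $(-\beta)^bP(-1/\beta)$ to these three pairs. By \eqref{eq:values}, we obtain the singular matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
\tau_{a,b}&\tau_{a,b+1}&\tau_{a+1,b}\\
\tau_{a,b-1}&\tau_{a,b}&-\beta\tau_{a+1,b-1}\\
\tau_{a-1,b}&-\beta\tau_{a-1,b+1}&\tau_{a,b}
\end{pmatrix}.
\end{equation}
Expanding its determinant gives \eqref{eq:cubic}.
\end{proof}

\begin{example}
Let $N=3$. On rotation-invariant vectors, $T_1$ acts by $\left(\begin{smallmatrix}\beta&1\\2&2\beta\end{smallmatrix}\right)$, so $(h_1-\beta)(h_1-2\beta)=2$. The only interior value is $\tau=\tau_{1,1}=h_1-\beta$, and \eqref{eq:cubic} reads $(\tau+\beta)(\tau(\tau-\beta)-2)=0$.
\end{example}

Equation \eqref{eq:cubic} is preserved when $\tau_{a,b}$ is multiplied by the exponential of an affine function of $(a,b)$. After division by $\tau_{a,b}^3$, its right side is strictly increasing in each of the six ratios of a neighboring value to $\tau_{a,b}$, when these are positive. This gives a \textbf{maximum principle}: if the quotient of two positive solutions has a weak local maximum or minimum at an interior point, then it takes the same value at all six neighbors.

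\begin{lem}\label{lem:positive}
On $\Delta_N$ we have $\tau_{a,b}=\tau_{b,a}\geq1$. The sequences $(\tau_{1,j})_{j=0}^{N-1}$ and $(h_j)_{j=0}^{N-1}$ are log-concave, and $h_j\geq1$.
\end{lem}
\begin{proof}
At $\beta=1$, every column sum of $T_j$ is $\binom Nj$, so $H=(1+y)^N-y^N$. By the dual Jacobi--Trudi identity, $\tau_{a,b}=s_{(a^b)}(1^{N-a})>0$ on $\Delta_N$.

Whenever all values are positive, \eqref{eq:cubic} gives $\tau_{a,b}^2\geq\tau_{a,b+1}\tau_{a,b-1}+\tau_{a+1,b}\tau_{a-1,b}$. So the minimum is not attained in the interior, and all values are at least $1$. Hence the set of $\beta\in(0,1]$ for which all values are positive is open and closed, and it is all of $(0,1]$.

The array $\tau_{b,a}$ is another positive solution with the same boundary values, so symmetry follows from the maximum principle. The inequality above shows that $\tau_{1,j}$ is log-concave. So is $h_j=\tau_{1,j}+\beta\tau_{1,j-1}$, where $\tau_{1,-1}=0$, since convolution preserves log-concavity.
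\end{proof}

\begin{lem}\label{lem:logconcave}
The sequence $p_b=\tau_{N-1-b,b}$, for $0\leq b\leq N-1$, is log-concave.
\end{lem}
\begin{proof}
On $\Delta_{N-2}$, define
\[
G(a,b)=\frac{\log(\tau_{a+1,b}/\tau_{a,b+1})}{N-1-a-b}.
\]
On the side $a+b=N-2$ this is $\log(p_b/p_{b+1})$, and we must show that it weakly increases with $b$. Call the other two sides the legs. Since $\log\tau_{1,b}$ is concave and vanishes at $b=N-1$, the function $G(0,b)$ weakly increases with $b$. Also $G(a,0)=-G(0,a)$. So $G$ weakly increases along the legs, from $(N-2,0)$ through $(0,0)$ to $(0,N-2)$.

Fix $c\in\RR$. The arrays $\tau_{a+1,b}$ and $e^{c(N-1-a-b)}\tau_{a,b+1}$ are positive solutions of \eqref{eq:cubic} on $\Delta_{N-1}$. Their quotient is $1$ on the side $a+b=N-1$, and elsewhere it exceeds $1$ exactly where $G>c$. By the maximum principle, every connected component of $\{G>c\}$ meets the legs. The same holds for $\{G<c\}$.

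Suppose that $G(x)>c>G(x')$, where $x=(N-2-b,b)$ and $x'=(N-3-b,b+1)$. Join $x$ to a point $e$ of the legs inside $\{G>c\}$, and join $x'$ to a point $e'$ of the legs inside $\{G<c\}$. Then $e'$ precedes $e$ along the legs, so the four points lie on the boundary in the cyclic order $e',e,x',x$. By planarity the two paths share a vertex, which is impossible.
\end{proof}

\begin{prop}\label{prop:recurrence}
Let $0<\beta<1$. There are polynomials $P_{-1}=0$, $P_0=1,P_1,\dots,P_{N-1}=H$, $P_N=y^N$ and real numbers $\xi_1\leq\dots\leq\xi_N$ such that
\begin{equation}\label{eq:recurrence}
P_b=\frac{\theta_b-1}\beta P_{b-1}+\theta_bP_{b-2},\qquad\theta_b=(1+\beta y)e^{-2\xi_b},\qquad1\leq b\leq N.
\end{equation}
Moreover, $\xi_{N+1-b}=-\xi_b$ and $|\xi_b|\leq\frac12\log N$.
\end{prop}
\begin{proof}
For $0\leq b<N$, put $(Q_b,P_b)=(Q_{N-1-b,b},P_{N-1-b,b})$. Also put $Q_{-1}=(-y)^N$ and $Q_N=0$. By \eqref{eq:values}, $Q_b$ has leading term $(-y)^{N-1-b}$ for $b<N$, and $P_b(-1/\beta)=(-1/\beta)^b$ for $b\geq0$. Hence for $1\leq b\leq N$, the space $U_{N-b,b}$ contains
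\[
v_1=(\eta Q_b,P_b),\qquad v_2=(Q_{b-1},P_{b-1}),\qquad v_3=(yQ_{b-1}+Q_{b-2},\,yP_{b-1}+\eta P_{b-2}).
\]
The pairs $v_1,v_2$ form a basis. For $b<N$, this is because the lower right $2\times2$ minor of \eqref{eq:matrix} is $1-\beta^2$. For $b=N$, they are $(0,y^N)$ and $(1,H)$.

Write $v_3=\lambda_bv_1+\lambda_b'v_2$. Evaluating the second components at $-1/\beta$ gives $1=\lambda_b-\beta\lambda_b'$. Therefore
\[
\lambda_b(P_{b-1}+\beta P_b)=\eta\,(P_{b-1}+\beta P_{b-2}).
\]
Setting $y=0$, with $p_{-1}=p_N=0$, we find
\[
\lambda_b=\frac{1+\beta p_{b-2}/p_{b-1}}{1+\beta p_b/p_{b-1}}>0.
\]
So \eqref{eq:recurrence} holds with $\xi_b=\frac12\log\lambda_b$. Lemma~\ref{lem:logconcave} gives monotonicity, and Lemma~\ref{lem:positive} gives symmetry. Finally, $\lambda_N=1+\beta\tau_{1,N-2}=h_{N-1}\leq N$.
\end{proof}

\section{Entropy of pipe dreams}\label{sec:entropy}
We prove Theorem~\ref{thm:main1} by using \eqref{eq:recurrence} twice. For $y<-1/\beta$, the equation $P_N=y^N$ determines the distribution of the $\xi_b$. For $y>0$, that distribution determines $P_{N-1}$.

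\begin{lem}\label{lem:distribution}
Let $0<\beta<1$. The random variable $X_\beta$ exists, and as $N\to\infty$ the empirical measure $\omega_N$ of $\xi_1,\dots,\xi_N$ converges weakly to the law of $\beta X_\beta/2$.
\end{lem}
\begin{proof}
Put $\psi(s)=\arccosh(\beta^{-1}\cosh s)$. Its derivative increases from $-1$ to $1$. Fix $s\in\RR$ and choose $y$ with $1+\beta y=-e^{2s}$. With $\vartheta_b=e^{2(s-\xi_b)}$, the ratios $\rho_b=-P_b/P_{b-1}$ satisfy
\[
\rho_b=\Psi_b(\rho_{b-1}),\qquad\Psi_b(\rho)=\frac{1+\vartheta_b}\beta-\frac{\vartheta_b}\rho,\qquad\rho_0=\infty.
\]
The larger fixed point of $\Psi_b$ is $r_b=\exp(s-\xi_b+\psi(s-\xi_b))$. It weakly decreases with $b$, and $r_b^2\geq\vartheta_b/\beta^2$. We have $r_1\leq\rho_1\leq2r_1$, and $\rho_b\geq r_b$ by induction.

For $\rho\geq r_b$, the derivative of $\log\Psi_b$ with respect to $\log\rho$ is $\vartheta_b/(\rho\Psi_b(\rho))\leq\beta^2$. Thus
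\[
0\leq\log\frac{\rho_b}{r_b}\leq\beta^2\left(\log\frac{\rho_{b-1}}{r_{b-1}}+\log\frac{r_{b-1}}{r_b}\right).
\]
Summing gives $\sum_b\log(\rho_b/r_b)=O(\log N)$. Since $\prod_b\rho_b=(-y)^N$ and $\sum_b\xi_b=0$, we conclude that
\[
\int\psi(s-\xi)\,d\omega_N(\xi)\longrightarrow\log\frac{2\cosh s}\beta\qquad\text{for all }s\in\RR.
\]
These functions of $s$ are convex, so their derivatives converge too. Hence the probability densities $\omega_N*\frac12\psi''$ converge weakly to $\frac12\sech^2$.

To take Fourier transforms, use the standard formulas
\begin{gather*}
\psi(s)=\log\frac{2\cosh s}\beta-\sum_{m\geq1}\frac1{2m}\binom{2m}m\Big(\frac\beta2\Big)^{2m}\sech^{2m}s,\\
\int_\RR e^{2its}\sech^{2m}s\,ds=\frac{2^{2m-1}}{(2m-1)!}|\Gamma(m+it)|^2.
\end{gather*}
They give
\[
\frac{\int e^{2its}\psi''(s)\,ds}{\int e^{2its}\sech^2s\,ds}=\sum_{m\geq0}\frac{\beta^{2m}}{m!^2}\prod_{j=0}^{m-1}(t^2+j^2)=\Phi_\beta(\beta t).
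\]
So $\int e^{2it\xi}d\omega_N\to1/\Phi_\beta(\beta t)$, and L\'evy's continuity theorem completes the proof.
\end{proof}

By L\'evy's theorem again, $X_0$ and $X_1$ exist, and the law of $X_\beta$ is weakly continuous on $[0,1]$. Its variance is $\Phi_\beta''(0)\leq\pi^2/3$. Since $\Phi_\beta(t)\geq I_0(2t)$ grows exponentially, $X_\beta$ has a real analytic density, and so it is unbounded.

\begin{prop}\label{prop:eigenvalue}
For $0\leq\beta\leq1$ and $y>0$, we have $N^{-1}\log H_N(y)\to f_\beta(y)$.
\end{prop}
\begin{proof}
For $\beta=1$, we have $H_N=(1+y)^N-y^N$ and $f_1=\log(1+y)$. Suppose that $0<\beta<1$. The matrix
\[
M(\theta)=\begin{pmatrix}(\theta-1)/\beta&\theta\\1&0\end{pmatrix}
\]
has a positive eigenvalue $r(\theta)$ with eigenvector $(r(\theta),1)^{\mathsf T}$, where
\[
\log r(e^{2u})=u+\arcsinh(\beta^{-1}\sinh u).
\]
So $r$ is increasing and $r(1/\theta)=1/r(\theta)$. Write $A\approx B$ if $\log(A/B)=O(\log N)$.

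Suppose that $N^2\geq\theta'_1\geq\dots\geq\theta'_d\geq1$, with $\theta'_1\geq2$, and that $0\leq z\leq y$. Put $r_b=r(\theta'_b)$. We claim that both entries of $M(\theta'_d)\cdots M(\theta'_1)(1,z)^{\mathsf T}$ are $\approx r_1\cdots r_d$. Indeed, both entries of $M(\theta_1')(1,z)^{\mathsf T}$ are $\approx1\approx r_1$. The matrices are nonnegative, and entrywise
\[
(r_{b+1},1)\leq(r_b,1)\leq\frac{r_b}{r_{b+1}}(r_{b+1},1).
\]
The factors $r_b/r_{b+1}$ telescope, which proves the claim.

By Lemma~\ref{lem:distribution} and the unboundedness of $X_\beta$, we have $\theta_1\geq2$ and $\theta_N\leq1/2$ for large $N$. Let $d$ be the last index with $\theta_d\geq1$. Running \eqref{eq:recurrence} forward from the start and backward from the end gives
\[
\binom{P_d}{P_{d-1}}=M(\theta_d)\cdots M(\theta_1)\binom10,\qquad
\binom{P_{d-1}}{P_d}=H\cdot M(\theta_{d+1}^{-1})\cdots M(\theta_N^{-1})\binom1{y^N/H}.
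\]
Here $y^N/H\leq y$, because $h_{N-1}\geq1$. Applying the claim to both products, we get $H\approx\prod_{b=1}^Nr(\theta_b)$.

Put $s=\frac12\log(1+\beta y)$. The function $\xi\mapsto\log r(e^{2(s-\xi)})+2\xi$ is bounded and continuous, and both $\omega_N$ and its limit have mean zero. So Lemma~\ref{lem:distribution} gives
\[
N^{-1}\log H_N(y)\longrightarrow s+\EE\arcsinh\big(\beta^{-1}\sinh(s-\beta X_\beta/2)\big)=f_\beta(y).
\]

It remains to treat $\beta=0$. Deleting idle crosses shows that, with $\beta$ displayed as a superscript,
\begin{equation}\label{eq:continuity}
H_N^{(0)}\leq H_N^{(\beta)}\leq(1+\beta y)^NH_N^{(0)},\qquad Z_{m,n}^{(0)}\leq Z_{m,n}^{(\beta)}\leq(1+\beta y)^{mn}Z_{m,n}^{(0)}.
\end{equation}
So it suffices to check that $f_\beta(y)\to f_0(y)$ as $\beta\to0$. The integrands defining $f_\beta$ converge locally uniformly and are bounded by $(y+|X_\beta|)/2$ in absolute value. The variances of the $X_\beta$ are bounded, so the expectations converge.
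\end{proof}

\begin{mainone}
For $0\leq\beta\leq1$ and $y>0$, we have $f_\beta^*(y)=f_\beta(y)$. In particular, $f_0^*(1)=\kappa=0.42709\ldots$.
\end{mainone}
\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For $\beta>0$, combine Propositions~\ref{prop:cylinder} and~\ref{prop:eigenvalue}. The case $\beta=0$ follows from \eqref{eq:continuity}.

Since $(x^2+4)^{-1/2}=\frac2\pi\int_0^\infty K_0(2t)\cos(xt)\,dt$, we have
\[
f_0'(y)=\EE\frac1{\sqrt{(y-X_0)^2+4}}=\frac2\pi\int_0^\infty\frac{K_0(2t)}{I_0(2t)}\cos(yt)\,dt.
\]
Integrating from $f_0(0)=0$ gives $f_0(1)=\kappa$.

For the numerical value, we use a classical fact from electrostatics \cite{BdB47}. The function $1/y-f_0'(y)$ is the potential, along the axis of a grounded cylinder of radius $2$, of a unit charge on that axis. Its eigenfunction expansion is $\sum_re^{-j_ry/2}/(j_rJ_1(j_r)^2)$, where $j_1<j_2<\cdots$ are the positive zeros of $J_0$. As $f_0(y)-\log y\to0$ when $y\to\infty$, it follows that
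\[
\kappa=\sum_{r\geq1}\frac{2e^{-j_r/2}}{j_r^2J_1(j_r)^2}=0.385549+0.035879+0.004787+0.000732+0.000120+\cdots.
\]
The terms decay geometrically, with ratio tending to $e^{-\pi/2}$, and the sum is $0.42709\ldots$.
\end{proof}

\begin{rem}
For $\beta\geq1$, the limit in Theorem~\ref{thm:main1} is $\log(1+\beta y)$. The upper bound follows from $\ex(D)\leq|D|$. For the lower bound, leave every $d$-th antidiagonal empty, which forces $\ell(D)\leq d(m+n)$, and let $d\to\infty$ slowly.
\end{rem}

\section{Coefficients of Grothendieck polynomials}\label{sec:coefficients}
We deduce Theorems~\ref{thm:main2} and~\ref{thm:main3}.

The empty and the full rectangle are reduced, so $\max(0,\log y)\leq f_\beta(y)\leq\log(1+y)$. Hence
\[
0\leq g_\beta(a)\leq-a\log a-(1-a)\log(1-a).
\]
Being concave, $g_\beta$ is therefore continuous on $[0,1]$.

\begin{lem}\label{lem:hj}
As $N\to\infty$, we have $\log h_j\geq Ng_\beta(j/N)-o(N)$ uniformly in $0\leq j<N$.
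\end{lem}
\begin{proof}
The functions $j/N\mapsto N^{-1}\log h_j$ are concave, with values in $[0,\log2]$. This follows from Corollary~\ref{cor:perron} and Lemma~\ref{lem:positive}, and by continuity when $\beta=0$. So every subsequence has a further subsequence converging locally uniformly on $(0,1)$ to a concave function $g$. Proposition~\ref{prop:eigenvalue} and the bound $h_j\leq\binom Nj$ give $f_\beta(y)=\sup_a(g(a)+a\log y)$. By Legendre duality, $g=g_\beta$. Near the endpoints the assertion holds because $g_\beta$ is small and $h_j\geq1$.
\end{proof}

\begin{maintwo}
Let $k\to\infty$ with $k/n\to0$. Uniformly over $\alpha\in\{0,\dots,n-k-1\}^k$,
\[
\log\max_{w\in S_n}[x^\alpha]\Gb_w=n\sum_{i=1}^kg_\beta(\alpha_i/n)+o(kn).
\]
\end{maintwo}
\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In the sorting procedure of Lemma~\ref{lem:colorings}, each row moves a letter at most one position to the left. So pipe dreams in the first $k$ rows produce at most $(k+1)^n=e^{o(kn)}$ permutations in $S_n$. We may therefore replace the maximum by $c_\alpha=\sum_{w\in S_n}[x^\alpha]\Gb_w$.

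For the lower bound, put $N=n-k$, so that $[k]\times[N]$ lies in the staircase. The matrix $T_{\alpha_1}\cdots T_{\alpha_k}$ has the eigenvalue $\prod_ih_{\alpha_i}$. By \eqref{eq:columns}, $c_\alpha\geq\prod_ih_{\alpha_i}$. Now apply Lemma~\ref{lem:hj} and the continuity of $g_\beta$.

For the upper bound, fix $\epsilon>0$. By compactness, there is a finite set $Y\subset(0,\infty)$, depending only on $\beta$ and $\epsilon$, from which we can choose $y_1,\dots,y_k$ with
\[
f_\beta(y_i)-(\alpha_i/n)\log y_i\leq g_\beta(\alpha_i/n)+\epsilon.
\]
Let $S(x_1,\dots,x_k)$ be the generating function, with weight $\beta^{\ex}$, of all $k$-tuples of decreasing words in $s_1,\dots,s_{n-1}$. Then $c_\alpha\prod_iy_i^{\alpha_i}\leq S(y_1,\dots,y_k)$. The polynomial $S$ is a sum of stable $\beta$-Grothendieck polynomials, so it is symmetric \cite{FK94}. We may thus reorder its arguments so that equal values are consecutive.

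After a shift of indices, the tuples are pipe dreams in $[k]\times[n+k]$. If $y\in Y$ occurs $k_y$ times, Lemma~\ref{lem:colorings}(3) gives $S(y_1,\dots,y_k)\leq\prod_{y\in Y}Z_{k_y,n+k}(y)$. Cover these rectangles by squares of a large fixed size and use Theorem~\ref{thm:main1}. For large $k$ this gives
\[
\log S(y_1,\dots,y_k)\leq n\sum_if_\beta(y_i)+\epsilon kn.
\]
Hence $\log c_\alpha\leq n\sum_ig_\beta(\alpha_i/n)+2\epsilon kn$.
\end{proof}

\begin{mainthree}
We have $\max_{w\in S_n}\Gb_w(1,\dots,1)\leq e^{(f_\beta(1)/2+o(1))n^2}$. For $\beta=0$ and large $n$, this is less than $2^{0.3081n^2}$.
\end{mainthree}
\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The staircase is covered by $n^2/2m^2+O(n/m)$ disjoint squares of side $m$. By Lemma~\ref{lem:colorings}(3),
\[
\sum_{w\in S_n}\Gb_w(1,\dots,1)\leq Z_{m,m}(1)^{n^2/2m^2+O(n/m)}.
\]
Let $n\to\infty$ and then $m\to\infty$, and apply Theorem~\ref{thm:main1}. Finally, $\kappa/(2\log2)=0.30808\ldots$.
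\end{proof}

At $\beta=1$ the bound in Theorem~\ref{thm:main3} is attained, since the staircase contains $2^{\binom n2}$ pipe dreams. For $\beta<1$, a strand that turns back at the antidiagonal should meet strands that it has already crossed, and this suggests a loss of entropy of order $n^2$. We have not proved this, and we end by stating it as a conjecture.

\begin{conj}\label{conj:1}
For $0\leq\beta<1$,
\[
\limsup_{n\to\infty}\frac1{n^2}\log\max_{w\in S_n}\Gb_w(1,\dots,1)<\frac{f_\beta(1)}2.
\]
\end{conj}

\end{document}
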